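\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Confinement and exponential relaxation for the Patlak-Keller-Segel model and its incompressible limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
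\maketitle

\begin{abstract}
We consider the Patlak-Keller-Segel (PKS) model with Newtonian attraction and porous medium diffusion in dimension $n\geq3$. For every exponent $m\geq 2n-4$, hence for every $m\geq2$ in three dimensions, we prove that a compactly supported solution stays in a fixed ball for all time. Its density and its support converge exponentially fast to those of the stationary state. No symmetry or smallness is assumed, and the constants do not depend on $m$. For the limiting Hele-Shaw problem, the free boundary and the unsaturated zone are trapped in a spherical shell of exponentially small width. The proof has two main ingredients. The first is an estimate of moments of all orders, in which the weights are evaluated at the barycenters of local clusters. The second is an inequality between the free energy and its dissipation, valid for all $m\geq2$.
\end{abstract}

\noindent 2020 {\bf MSC.} 35B40; 35B45; 35K65; 35Q92; 35R35; 76D27

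\section{Introduction}

A population that is attracted by its own signal and resists crowding is described by the Patlak-Keller-Segel (PKS) model
\begin{equation}\label{pks}
\partial_t\rho_m=\Delta\rho_m^m-\nabla\cdot(\rho_m\nabla u_m),\qquad u_m=\Gamma*\rho_m,\qquad x\in\R^n,\quad n\geq3 .
\end{equation}
Here $\Gamma(x)=|x|^{2-n}/(n(n-2)\alpha_n)$ and $\alpha_n$ is the volume of the unit ball, so that $-\Delta u_m=\rho_m$. In terms of the pressure and the velocity, the model reads
\[
\partial_t\rho_m+\nabla\cdot(\rho_mv_m)=0,\qquad P_m=\frac m{m-1}\rho_m^{m-1},\qquad v_m=\nabla(u_m-P_m).
\]
The free energy and its dissipation are
\begin{equation}\label{energy}
F_m(\rho)=\int\Big(\frac{\rho^m}{m-1}-\frac{\rho u}2\Big),\qquad D_m(\rho)=\int\rho|v|^2,\qquad \frac d{dt}F_m(\rho_m)=-D_m(\rho_m).
\end{equation}
For $m>2-2/n$ and a given mass, there is one stationary state $\rho_{m,s}$ centered at the origin.

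As $m\to\infty$, diffusion turns into a height constraint. The limit is the Hele-Shaw system, also called congested aggregation \cite{CKY,HLP}:
\begin{equation}\label{hs}
\partial_t\rho_\infty=\Delta P_\infty-\nabla\cdot(\rho_\infty\nabla\Gamma*\rho_\infty),\qquad 0\leq\rho_\infty\leq1,\quad P_\infty\geq0,\quad(1-\rho_\infty)P_\infty=0 .
\end{equation}

\paragraph{Large time behavior.} One expects the whole population to gather into a single round aggregate. Craig, Kim and Yao \cite{CKY} asked whether solutions of Eq.~\eqref{hs} converge to a ball when $n\geq3$. He, Li and Perthame \cite{HLP} constructed the solution for general data, identified the limit of the stationary states, and raised the question again. Their bound on the radius of the support grows like $e^{t/n}$.

We show that this radius stays bounded and converges exponentially fast to the stationary radius. This is stronger than tightness or convergence of the density, both of which allow ever smaller fragments to travel ever farther.

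\paragraph{Review of literature.} For radial solutions of Eq.~\eqref{pks}, Kim and Yao \cite{KY} obtained confinement and exponential convergence from a comparison principle for the mass function. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved by continuous Steiner symmetrization that stationary states are radial. They deduced convergence in the plane, without a rate. For planar patch solutions of Eq.~\eqref{hs}, the energy gap is $O(t^{-1/6})$ by \cite{CKY}. Shu \cite{Shu1,Shu2} used the dissipation to prove tightness for weak attraction, in one dimension and for radial planar solutions. See \cite{CCY} for a survey.

On the variational side, Delgadino, Yan and Yao \cite{DYY} found that for $m\geq2$ the energy of radially decreasing densities is convex in the height function. Yan and Yao \cite{YY} quantified the Riesz rearrangement inequality by splitting off a quadratic kernel. Building on both, Deng \cite{Deng1} proved a stability inequality and a spectral gap at the stationary state, and asked for a bound of the energy gap by the dissipation. In \cite{Deng2} he obtained confinement and exponential relaxation for special data and kernels, by following the endpoints of a one-dimensional support.

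Wang and Zhang \cite{WZ} recently derived a sharp inequality between torsional rigidity and Newtonian energy from the chord power formula. Formally, it makes the second moment of a Hele-Shaw patch nonincreasing in every dimension. It gives no control of the support.

\paragraph{Difficulties and novelties.} Suppose that the solution has a small cluster at distance $R$ from the bulk. In a virial identity, the attraction of the bulk contributes $R^{2-n}$ per unit mass. The pressure and the self-attraction of the cluster can be far larger, and they cancel only at equilibrium. Their difference is linear in the velocity, whereas only the square of the velocity is integrable in time. Moreover, clusters of arbitrarily small mass must be handled. We proceed as follows.

\smallskip\noindent$\bullet$ We attach to each point a cluster radius and a cluster barycenter. We then correct the moments so that, to first order, they ignore the internal motion of an isolated cluster. The resulting error is a weighted dissipation.

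\smallskip\noindent$\bullet$ We control that dissipation by a weighted free energy, whose weight is constant on isolated clusters. This bounds all moments. A De Giorgi iteration then shows that the support grows more slowly than any power of $t$.

\smallskip\noindent$\bullet$ We bound the energy gap by the dissipation, with a constant that is polynomial in the radius of the support and uniform in $m$. This step uses ideas from \cite{CHVY,DYY,YY}. The resulting decay is fast enough for the attraction to pull the support back.

\paragraph{Notations.} We write $B(x,r)$ for closed balls, $B_r=B(0,r)$, and $\rho(E)=\int_E\rho$. The symmetric decreasing rearrangement of $\rho$ is $\rho^*$. The uniform probability on directions $\xi\in\mathbb S^{n-1}$ is $\mathbb P$, and $\langle\cdot\rangle$ is the corresponding mean. Unless stated otherwise, $c,C>0$ depend only on $n$ and on the numbers $M,K$ in \eqref{data}. They never depend on $m$. In the proofs we drop the index $m$ and write $\bar\rho,\bar P,\bar u$ for the stationary density, pressure and potential.

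\paragraph{Known facts.} We use the following results for $m\geq2$.

\smallskip\noindent$\bullet$ For continuous, compactly supported data, Eq.~\eqref{pks} has a unique global weak solution. On each interval $[0,T]$ it is bounded, continuous and compactly supported, and $P_m\in L^2(0,T;H^1)$. It is classical where it is positive. It conserves mass and center of mass, and satisfies \eqref{energy}. See \cite{BRB,DiB,KY,Sug} and \cite[Appendices A, B]{HLP}.

\smallskip\noindent$\bullet$ The state $\rho_{m,s}$ minimizes $F_m$ among densities of mass $M$. It is radially decreasing, its support is a ball $B_{R_m}$, and $\bar P=(\bar u-M\Gamma(R_m))_+$. See \cite{CHVY,KY,LY}.

\section{Main results}

We assume that the initial density is continuous and nonnegative, with
\begin{equation}\label{data}
\int\rho_{m,0}=M>0,\qquad\int x\rho_{m,0}=0,\qquad\rho_{m,0}^m\leq K,\qquad\supp\rho_{m,0}\subset B_{R_0}.
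\end{equation}
The numbers $M,K,R_0$ are arbitrary.

\begin{theorem}[Confinement and exponential relaxation]\label{main}
Let $n\geq3$ and $m\geq2n-4$, and assume \eqref{data}. There are $\lambda=\lambda(n,M,K)>0$ and $C_0=C_0(n,M,K,R_0)$, both independent of $m$, such that for all $t\geq0$,
\begin{gather}
d_H\big(\supp\rho_m(t),B_{R_m}\big)\leq C_0e^{-\lambda t},\label{main1}\\
\|\rho_m(t)-\rho_{m,s}\|_{L^1}+F_m(\rho_m(t))-F_m(\rho_{m,s})+\int_t^\infty\|\nabla\rho_m^m-\nabla\rho_{m,s}^m\|_{L^2}^2\leq C_0e^{-\lambda t}.\label{main2}
\end{gather}
Here $d_H$ is the Hausdorff distance. In particular, the support is bounded uniformly in $t$ and $m$.
\end{theorem}

In the incompressible limit we also show that the interior becomes exactly saturated.

\begin{theorem}[Hele-Shaw problem]\label{thHS}
Let $n\geq3$. Let $0\leq\rho_{\infty,0}\leq1$ be measurable and supported in $B_{R_0}$, with mass $M>0$ and center of mass $0$. Define $R_\infty$ by $|B_{R_\infty}|=M$. There are $\lambda=\lambda(n,M)>0$ and $C_0=C_0(n,M,R_0)$ such that the weak solution of Eq.~\eqref{hs} satisfies, almost everywhere,
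\begin{gather*}
\rho_\infty(x,t)=1\quad\text{if }|x|<R_\infty-C_0e^{-\lambda t},\qquad\rho_\infty(x,t)=0\quad\text{if }|x|>R_\infty+C_0e^{-\lambda t},\\
\Big|P_\infty(x,t)-\frac{(R_\infty^2-|x|^2)_+}{2n}\Big|\leq C_0e^{-\lambda t}.
\end{gather*}
\end{theorem}

The rate comes from a functional inequality. For the Newtonian kernel and bounded, compactly supported densities, it answers the question in \cite{Deng1}. Below, $R_*=R_*(n,M)\geq1$ is the bound on $R_m$ given by Lemma~\ref{stat}.

\begin{theorem}[Energy-dissipation inequality]\label{thPL}
Let $n\geq3$, $m\geq2$ and $R\geq R_*$. Let $\rho\geq0$ be continuous and supported in $B_R$, with mass $M$, center of mass $0$, $\rho^m\leq K$ and $P\in H^1(\R^n)$. Then $\cF:=F_m(\rho)-F_m(\rho_{m,s})$ satisfies
\[
\cF\leq CR^{n^2+3n}D_m(\rho),\qquad\|\rho-\rho_{m,s}\|_{L^1}\leq CR^{n/3}\cF^{1/6}.
\]
\end{theorem}

\begin{remark}
The condition $m\geq2n-4$ is used only to choose the parameters in \eqref{param}. The rest of the argument needs only $m\geq2$.
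\end{remark}

\section{Uniform bounds and propagation of the support}

We first collect bounds that are uniform in time and in $m$. We then show that a sufficiently small tail cannot advance against the drift.

\begin{lemma}[Uniform bound of pressure]\label{bounds}
Let $m\geq2$ and assume \eqref{data}. Then $\rho^m$, $\rho$, $P$, $u$, $|\nabla u|$, $|F(\rho)|$ and $\int_0^\infty D\,dt$ are all bounded by $C$.
\end{lemma}

\begin{proof}
Fix $T$ and set $\Lambda=\max(1,\sup_{t\leq T}\|\rho(t)\|_\infty)$. By \eqref{pot}, we have $u\leq C\Lambda^{1-2/n}$ and
\begin{equation}\label{ut}
\partial_tu=-\rho^m-\nabla\Gamma*(\rho\nabla u),\qquad|\nabla\Gamma*(\rho\nabla u)|\leq C\Lambda^{2-2/n}.
\end{equation}
Suppose that the supremum of $\Psi=\rho^m-4\Lambda u$ over $\R^n\times[0,T]$ exceeds $K$. It is then attained at a point with $t>0$ and $\rho>0$. At that point $\nabla\rho^m=4\Lambda\nabla u$ and $\Delta\rho^m\leq-4\Lambda\rho$, so
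\[
0\leq\partial_t\Psi=m\rho^{m-1}(\Delta\rho^m+\rho^2)-\nabla\rho^m\cdot\nabla u-4\Lambda\partial_tu\leq-(3m-4)\Lambda\rho^m+C\Lambda^{3-2/n}.
\]
In either case $\sup\Psi\leq K+C\Lambda^{2-2/n}$. Hence $\Lambda^2\leq\Lambda^m\leq C\Lambda^{2-2/n}$, which bounds $\Lambda$ and then $\Lambda^m$. The other bounds follow from \eqref{pot} and \eqref{energy}.
\end{proof}

\begin{lemma}[Stationary state]\label{stat}
For $m\geq2$, with constants depending only on $n$ and $M$,
\[
\bar\rho+\bar P\leq C,\qquad c\leq R_m\leq R_*,\qquad\partial_r\bar u\leq-c|x|\quad\text{in }B_{R_*+1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\bar P\leq\bar u\leq C\|\bar\rho\|_\infty^{1-2/n}$, and it implies $R_m\geq c$.

A constant density $a\leq1$ on a ball of volume $M/a$ has energy at most $Ma-ca^{1-2/n}$. Thus $\int\bar\rho\bar u\geq-2F(\bar\rho)\geq c$. Testing $\nabla\bar\rho^m=\bar\rho\nabla\bar u$ with $x$ gives $2n\int\bar\rho^m=(n-2)\int\bar\rho\bar u$. Therefore
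\[
M^2\Gamma(R_m)=\int\bar\rho(\bar u-\bar P)\geq\frac2n\int\bar\rho\bar u\geq c,
\]
which bounds $R_m$. Finally, $\bar\rho$ is radially decreasing, so $\bar\rho(B_r)\geq cr^n$ for $r\leq R_*+1$. This gives the last bound.
\end{proof}

\begin{lemma}[From the tail to the support]\label{DG}
Let $m\geq2$ and assume \eqref{data}. There is $c_0=c_0(n,M,K)>0$ with the following property. Let $0<\delta\leq1$, and let $r(t)\geq R_m$ be affine on $[t_0,t_0+T]$, with $|r'|\leq1$ and $\supp\rho(t_0)\subset B_{r(t_0)}$. Suppose that throughout this interval
\[
\partial_ru\leq r'\quad\text{on }\{r(t)\leq|x|\leq r(t)+1\},\qquad\int_{|x|>r(t)}\rho(t)\leq c_0\delta^{6n}T^{-2n}.
\]
Then $\supp\rho(t)\subset B_{r(t)+\delta}$ throughout the interval.
\end{lemma}

\begin{proof}
Set $\delta_j=2^{-j}\delta$, $r_j=r+\delta-\delta_j$ and $a_j=\sup_t\int_{|x|>r_j(t)}\rho$. Let $\varphi$ and $\psi$ be smooth nondecreasing functions of $|x|-r(t)$. We let $\varphi$ rise from $0$ to $1$ on the inner half of $\{r_j\leq|x|\leq r_{j+1}\}$, and $\psi$ on the outer half. Testing the equation with $\varphi^2P$ and using Lemma~\ref{bounds}, we find
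\[
\frac d{dt}\int\frac{\varphi^2\rho^m}{m-1}+\frac12\int\varphi^2\rho|\nabla P|^2\leq C\delta_j^{-2}a_j,\qquad\text{hence}\qquad\iint|\nabla(\varphi\rho^m)|^2\,dx\,dt\leq CT\delta_j^{-2}a_j.
\]
Since $m\geq2$, we have $\rho^m\leq C\rho(\varphi\rho^m)^{1/2}$ on $\{\varphi=1\}$. The inequalities of H\"older and Sobolev then give
\[
\iint_{\{\varphi=1\}}\rho^m\leq Ca_j^{1-\frac{n-2}{4n}}\int\|\nabla(\varphi\rho^m)\|_2^{1/2}dt\leq CT\delta_j^{-1/2}a_j^{1+\frac1{2n}}.
\]
By assumption $\partial_t\psi+\nabla u\cdot\nabla\psi\leq0$, so $\frac d{dt}\int\psi\rho\leq\int\rho^m\Delta\psi$. We obtain
\[
a_{j+1}\leq C8^j\delta^{-3}Ta_j^{1+1/(2n)}.
\]
If $c_0$ is small, this forces $a_j\to0$.
\end{proof}

\section{Symmetrization and the energy-dissipation inequality}

In this section $\rho$ is a fixed density as in Theorem~\ref{thPL}. We begin with a weighted and truncated form of the continuous Steiner symmetrization of \cite{CHVY}.

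Let $\Sigma=\{X=(x,s):0<s<\rho(x)\}$, with Lebesgue measure $dX$. The projection of $dX$ on $\R^n$ is $\rho\,dx$. Fix $H\geq0$, $w\in(0,\infty]$ and a direction $\xi$.

If $\rho(x)>H$, let $J_\xi(X)$ be the component of $\{\rho>\max(s,H)\}\cap(x+\R\xi)$ that contains $x$. Otherwise let $J_\xi(X)=\{x\}$. Set $I_\xi(X)=J_\xi(X)$ if the length $|J_\xi(X)|$ is at most $w$, and $I_\xi(X)=\{x\}$ if not. Let $z_\xi(X)$ be the $\xi$-coordinate of the midpoint of $I_\xi(X)$.

For each $s$, these segments partition $\{\rho>s\}$. Averaging a function along them does not change its integral. In particular $\int z_\xi\,dX=\int x\cdot\xi\,\rho=0$.

\begin{lemma}[Steiner inequality]\label{steiner}
Let $g\in C^1(\R)$ be nondecreasing, and set
\[
\cG_\xi=\iint\frac{\big(g(z_\xi(X))-g(z_\xi(Y))\big)\big(z_\xi(X)-z_\xi(Y)\big)}{\big(|x-y|+|I_\xi(X)|+|I_\xi(Y)|\big)^n}\,dX\,dY .
\]
Then
\begin{gather}
\int g(z_\xi)\,v\cdot\xi\,dX\leq-\frac{\cG_\xi}{2n\alpha_n}+H^{m-1}\int g'(x\cdot\xi)\rho+\int_{\{|J_\xi|>w\}}g'(x\cdot\xi)P\,dX,\label{st1}\\
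\cG_\xi\geq2M(6R)^{-n}\int z_\xi\,g(z_\xi)\,dX.\label{st2}
\end{gather}
\end{lemma}

\begin{proof}
We first treat the pressure term $-\int g(z_\xi)\partial_\xi P\,dX$. The set $\{\rho\leq H\}$ contributes $\int g'(x\cdot\xi)\min(\rho,H)^m$. On the remaining set, $P$ takes the same value at both ends of $J_\xi$. So a segment of length at most $w$ contributes zero. A longer one contributes at most $\int_{J_\xi}g'P$, by integration by parts.

By antisymmetry, the attraction term is
\[
\int g(z_\xi)\partial_\xi u\,dX=-\frac1{2n\alpha_n}\iint\big(g(z_\xi(X))-g(z_\xi(Y))\big)\frac{(x-y)\cdot\xi}{|x-y|^n}\,dX\,dY.
\]
We may replace the last fraction by its mean over $I_\xi(X)\times I_\xi(Y)$. Let $q$ be the distance between the two lines, and set
\[
d=z_\xi(X)-z_\xi(Y),\qquad \Lambda=|x-y|+|I_\xi(X)|+|I_\xi(Y)|.
\]
On this product, $(x-y)\cdot\xi$ has density $\varphi(\cdot-d)$, where $\varphi$ is even and nonincreasing on $\R_+$, or is a Dirac mass. The function $f(z)=z[(z^2+q^2)^{-n/2}-\Lambda^{-n}]$ is odd, and it has the sign of $z$ on the support of $\varphi(\cdot\pm d)$. Hence
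\[
\int f(z)\varphi(z-d)\,dz=\int_0^\infty f(z)\big(\varphi(z-d)-\varphi(z+d)\big)\,dz
\]
has the sign of $d$. So the mean of the fraction, multiplied by $d$, is at least $d^2\Lambda^{-n}$. This proves \eqref{st1}. For \eqref{st2}, use $\Lambda\leq6R$ and $\int z_\xi\,dX=0$.
\end{proof}

\begin{lemma}[Reduction to radial densities]\label{reduce}
The quantity $\cA=\int|x|^2(\rho-\rho^*)\geq0$ and the potential $\psi=\Gamma*(\rho-\rho^*)$ satisfy
\begin{gather*}
\cA\leq CR^{2n}D(\rho),\qquad cR^{-n}\cA\leq F(\rho)-F(\rho^*)\leq C\cA,\\
\|\nabla\psi\|_2^2\leq C\cA,\qquad D(\rho^*)\leq D(\rho)+C\cA .
\end{gather*}
\end{lemma}

\begin{proof}
Take $H=0$, $w=\infty$ and $g(z)=z$ in Lemma~\ref{steiner}. By Cauchy-Schwarz, $\int z_\xi^2dX\leq CR^{2n}D(\rho)$. Averaging along the segments gives
\[
\int|x|^2\rho=n\Big\langle\int\Big(z_\xi^2+\frac{|I_\xi|^2}{12}\Big)dX\Big\rangle .
\]
An interval satisfies $|I|^3=3\iint_{I\times I}|t-t'|$. For $E=\{\rho>s\}$ this yields the classical chord power inequality (see also \cite{WZ}),
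\[
\Big\langle\int_E|I_\xi(x,s)|^2dx\Big\rangle\leq3\Big\langle\int_E\int_\R\one_E(x+t\xi)|t|\,dt\,dx\Big\rangle=\frac6{n\alpha_n}\iint_{E\times E}|x-y|^{2-n}.
\]
Balls give equality, and by Riesz's inequality they maximize the right side at fixed volume. Since $z_\xi=0$ for $\rho^*$, we obtain $\cA\leq n\langle\int z_\xi^2dX\rangle$. This is the first bound.

Next, every radial function $f$ with $|\nabla f|\leq C|x|$ satisfies
\begin{equation}\label{radtest}
\Big|\int f(\rho-\rho^*)\Big|\leq C\cA,
\end{equation}
because $C|x|^2\pm f$ is radially nondecreasing. The potential $u_*=\Gamma*\rho^*$ of a bounded radial density satisfies $|\nabla u_*|\leq C|x|$ and $|\nabla^2u_*|\leq C$. Hence
\[
F(\rho)-F(\rho^*)+\tfrac12\|\nabla\psi\|_2^2=-\int u_*(\rho-\rho^*)\leq C\cA .
\]
As in \cite{YY}, we apply Riesz's inequality to the kernel $\Gamma(x)+cR^{-n}|x|^2$, which is radially decreasing on $B_{2R}$. It gives $F(\rho)-F(\rho^*)\geq cR^{-n}\cA$. The second and third bounds follow.

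For the last bound, write
\[
D(\rho)=\int\rho|\nabla P|^2-2\int\rho^{m+1}+\int\rho|\nabla u|^2.
\]
Under rearrangement the second term is unchanged. The first does not increase, by the P\'olya-Szeg\H{o} inequality for $\rho^{m-1/2}$. For the third, let $f$ be the compactly supported radial function with $\nabla f=\rho^*\nabla u_*$. Since $u=u_*+\psi$,
\[
\int\rho|\nabla u|^2-\int\rho^*|\nabla u_*|^2\geq\int(|\nabla u_*|^2+2f)(\rho-\rho^*)-2\int\Delta\psi\,\nabla\psi\cdot\nabla u_* .
\]
The first integral on the right is $O(\cA)$ by \eqref{radtest}. The last term equals
\[
\int\nabla^2u_*:\big(2\nabla\psi\otimes\nabla\psi-|\nabla\psi|^2\mathrm{Id}\big),
\]
which is also $O(\cA)$.
\end{proof}

For radial densities we use the height function of \cite{DYY}. Let $a:(0,M)\to[|B_R|^{-1},\infty)$ be nondecreasing and integrable. We associate with it the radii $r(s)$ given by $|B_{r(s)}|=1/a(s)$, and the density
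\[
\rho_a=\int_0^Ma(s)\one_{B_{r(s)}}\,ds.
\]
Every bounded radially decreasing density of mass $M$ in $B_R$ has this form. Indeed, take $a=\mathsf h'$, where $\int\min(\rho,\mathsf h(s))\,dx=s$. We write $\bar\rho=\rho_{\bar a}$, with radii $\bar r$.

\begin{lemma}[Radial densities]\label{radial}
If $\rho=\rho_a$, then
\[
cR^{-n}\int_0^M(r-\bar r)^2ds\leq F(\rho)-F(\bar\rho)\leq CR^{n^2+n}D(\rho).
\]
\end{lemma}

\begin{proof}
\emph{Convexity.} The potential of $\one_{B_r}$ equals $\frac{r^2}{2(n-2)}-\frac{|x|^2}{2n}$ in $B_r$. Hence
\begin{gather*}
F(\rho_a)=\frac m{m-1}\int_0^M\Big(\int_0^sa\Big)^{m-1}ds+\frac{\alpha_n^{-2/n}}2\iint_{s'<s}f(a(s),a(s'))\,ds\,ds',\\
f(a,b)=\frac{a^{-2/n}b}{n+2}-\frac{b^{1-2/n}}{n-2}.
\end{gather*}
The first term is convex and nondecreasing in $a$, since $m\geq2$. For $a\geq b$ we compute
\[
f_{aa}=\frac{2b}{n^2}a^{-2-2/n},\qquad f_{bb}=\frac{2b}{n^2}b^{-2-2/n},\qquad f_{ab}^2=\Big(\frac n{n+2}\Big)^2\Big(\frac ba\Big)^{2/n}f_{aa}f_{bb}.
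\]
So $\nabla^2f\geq\frac2{n+2}\operatorname{diag}(f_{aa},f_{bb})$. As $b\geq|B_R|^{-1}$, there is $c_1>0$ such that
\begin{equation}\label{convex}
a\longmapsto F(\rho_a)-c_1R^{-n}\int_0^Mr^2ds\quad\text{is convex}.
\end{equation}
The midpoint $(a+\bar a)/2$ has radii at most $(r+\bar r)/2$ and energy at least $F(\bar\rho)$. This proves the lower bound; compare \cite{Deng1}.

\emph{A truncated competitor.} The ratio $\bar a/a$ may be unbounded. We therefore set $\tilde a=\min(\bar a,\Theta a)$, with $\Theta>1$ to be chosen. Let $\tilde r$ be its radii, and put
\[
\zeta=\frac{\tilde a}a-1=\Big(\frac r{\tilde r}\Big)^n-1,\qquad d^2=\int_0^M(r-\tilde r)^2ds.
\]
The derivative of $F(\rho_{a+\tau(\tilde a-a)})$ at $\tau=0^+$ is
\begin{equation}\label{firstvar}
\frac1n\int_0^M\zeta(s)a(s)\int_{B_{r(s)}}x\cdot v\,dx\,ds.
\end{equation}
For the interaction term, this holds because $\partial_\tau r=-r\zeta/n$. For the first term, the coefficient of $a(s)\zeta(s)$ is
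\[
m\int_s^M\mathsf h^{m-2}ds'=\int\Big(P-\frac m{m-1}\mathsf h(s)^{m-1}\Big)_+dx=-\frac1n\int_{B_{r(s)}}x\cdot\nabla P .
\]
Since $r|\zeta|\leq n\Theta|r-\tilde r|$, the absolute value of \eqref{firstvar} is at most $\Theta d\sqrt{D(\rho)}$. Also $\zeta/n\geq1-\tilde r/r$, so $\tilde r^2-r^2+\frac2nr^2\zeta\geq(r-\tilde r)^2$. Thus \eqref{convex} gives
\[
F(\rho)+c_1R^{-n}d^2\leq F(\rho_{\tilde a})+\Theta d\sqrt{D(\rho)}.
\]
We have $\tilde a\leq\bar a$, and the interaction energy is concave in the density. Together with $0\leq\bar u(0)-\bar u(x)\leq C|x|^2$, this gives
\[
F(\rho_{\tilde a})-F(\bar\rho)\leq\int\bar u(\bar\rho-\rho_{\tilde a})\leq C\int_{\{\tilde a<\bar a\}}\tilde r^2ds\leq\frac{Cd^2}{(\Theta^{1/n}-1)^2}.
\]
The last step uses $r=\Theta^{1/n}\tilde r$ on $\{\tilde a<\bar a\}$. Choose $\Theta=CR^{n^2/2}$ so that the right side is at most $\frac12c_1R^{-n}d^2$. Young's inequality gives the upper bound.
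\end{proof}

\begin{proof}[Proof of Theorem~\ref{thPL}]
The first inequality follows from Lemma~\ref{reduce} and from Lemma~\ref{radial} applied to $\rho^*$.

For the second, let $r$ be the radii of $\rho^*$. Since $u_*-\bar u$ is Lipschitz,
\[
\|\nabla(u_*-\bar u)\|_2^2=\int(u_*-\bar u)(\rho^*-\bar\rho)\leq C\int_0^M|r-\bar r|\,ds.
\]
The two lemmas and the bound $\cF\leq C$ now give
\[
\cH:=\cF+\tfrac12\|\nabla(u-\bar u)\|_2^2\leq CR^n\cF^{1/2}.
\]
With $y=\bar u-M\Gamma(R_m)$, we have
\[
\cH=\int\Big(\frac{\rho^m-\bar\rho^m}{m-1}-y(\rho-\bar\rho)\Big).
\]
Outside $B_{R_m}$ the integrand is at least $|y|\rho$. Inside, it is at least $\bar\rho^{m-2}(\rho-\bar\rho)^2\geq cy(\rho-\bar\rho)^2$, because $q^m-1-m(q-1)\geq(m-1)(q-1)^2$ for $q\geq0$. By Lemma~\ref{stat}, $|y|\geq c\delta$ where $||x|-R_m|\geq\delta$, for $\delta\leq1$. Hence
\[
\|\rho-\bar\rho\|_1\leq C\big(\delta+\sqrt{\cH/\delta}+\cH/\delta\big).
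\]
We take $\delta=\cH^{1/3}$ if $\cH\leq1$. Otherwise the claim is trivial.
\end{proof}

\section{Moment estimates}

This section contains the main estimate. It says that a solution supported in a large ball has almost all of its mass in a much smaller one.

\begin{proposition}[Moments of all orders]\label{moments}
There is $\vartheta=\vartheta(n)\in(0,1)$ with the following property. Let $m\geq2n-4$, assume \eqref{data}, and let $k\geq2$ be even. Suppose that $\supp\rho(t)\subset B_R$ on $[0,T]$, where $T\geq1$ and $R$ is large enough in terms of $n,M,K,R_0,k$. Then
\[
\sup_{0\leq t\leq T}\int|x|^{k+2}\rho(t)\leq C(n,M,K,k)\,T\,R^{\vartheta(k+2)}.
\]
\end{proposition}

In this section $c$ and $C$ may also depend on $k$. We set
\begin{equation}\label{param}
\begin{gathered}
\gamma=\frac{n-2}{n+4},\qquad\sigma=1-\frac1n+\gamma,\\
w=R^\vartheta,\qquad H^{2n-5}=w^2R^{-n},\qquad h=\frac H{A_0},\qquad\eta=\frac{h^{-\sigma}}w,
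\end{gathered}
\end{equation}
where $A_0\geq1$ is a large constant depending only on $n$. Since $\sigma=2-\frac1n-\frac6{n+4}$, we have $(n-2)\sigma<2n-5$. So we can fix $\vartheta<1$ with $\sigma(n-2\vartheta)<(2n-5)\vartheta$. Then $\eta\to0$ as $R\to\infty$. Moreover $h\leq H\leq1$ and $\sigma\geq\frac12$, so
\begin{equation}\label{small}
H^{m-1}\leq w^2R^{-n},\qquad h^{-1/n}\leq h^{-1/2}\leq\eta w .
\end{equation}

The weights are
\[
g(z)=w^kz+z^{k+1},\qquad\phi(x)=\Big\langle\int_0^{x\cdot\xi}g\Big\rangle,\qquad\chi(x)=w^k+|x|^k.
\]
Thus $\phi=w^k|x|^2/(2n)+c_k|x|^{k+2}$ with $c_k>0$, and
\[
\nabla\phi(x)=\langle g(x\cdot\xi)\xi\rangle,\qquad|\nabla^2\phi|+w|\nabla\chi|\leq C\chi,\qquad\frac{g(z)-g(z')}{z-z'}\geq cg'(z).
\]
Both $\chi$ and $g'$ change by at most a constant factor over distances of order $w$.

\subsection{Cluster radius and barycenter}

Let $L=8n$. At each time, define $\ell=\ell(x)>0$ by
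\begin{equation}\label{ell}
h\ell^2=\int\max\big(\ell,|x-y|/L\big)^{2-n}\rho(y)\,dy.
\end{equation}
There is exactly one solution, since the right side is positive and nonincreasing in $\ell$. We define the core, the far potential and its relative size by
\[
\cC(x)=B(x,\ell(x)/8),\qquad U(x)=\int_{y\notin\cC(x)}|x-y|^{2-n}\rho(y)\,dy,\qquad\eps(x)=\frac{U(x)}{h\ell(x)^2}.
\]
A small value of $\eps(x)$ means that the core contains an isolated cluster of mass about $h\ell^n$.

Fix a smooth function $0\leq\kappa\leq1$, with $\kappa=1$ on $[0,\frac12]$ and $\kappa=0$ on $[1,\infty)$. Set
\[
p(x,y)=\frac{\kappa(|x-y|/\ell(x))}{h\ell(x)^n},\qquad\mu(x)=\int p(x,y)\rho(y)\,dy,\qquad\mu^*(x)=\int p(y,x)\rho(y)\,dy.
\]
By \eqref{ell}, $\mu\leq1$. So $\pi_x=(1-\mu(x))\delta_x+p(x,y)\rho(y)dy$ is a probability measure on $B(x,\ell(x))$. Its mean
\[
b(x)=\int y\,d\pi_x(y)
\]
is the cluster barycenter. When no argument is shown, these quantities are evaluated at $x$.

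\begin{lemma}[Geometry of clusters]\label{geom}
For $R$ large, $\ell\leq Ch^{-1/n}\leq C\eta w\leq w$ and $\eps\leq C$. Moreover,
\begin{gather}
\rho(B(x,Lr))\leq hr^n\ \text{ for }r\geq\ell,\qquad h\ell^n-\rho(\cC)\leq C\eps h\ell^n,\qquad ch\ell^2\leq u\leq Ch^{1/n}\ell,\label{g1}\\
|\nabla\ell|\leq\tfrac1{16}\ \text{ in }\R^n,\qquad|\nabla\ell|+|\nabla b|\leq C\eps(x)\ \text{ in }\cC(x),\label{g2}\\
|1-\mu|+|1-\mu^*|+\frac1\ell\int p(y,x)|b(y)-b(x)|\rho(y)\,dy\leq C\eps.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
Eq.~\eqref{ell} can be written as $h\ell^n=\int\min(1,L\ell/|x-y|)^{n-2}\rho(y)dy$. This gives $h\ell^n\leq M$, $\eps\leq C$, and all of \eqref{g1} except the upper bound on $u$. For that bound, \eqref{pot} yields
\[
u\leq C(h\ell^n)^{2/n}+CU\leq C(h^{1/n}\ell)^2\leq Ch^{1/n}\ell.
\]
We record a consequence of \eqref{g1}:
\begin{equation}\label{annulus}
\rho\big(B(x,L\ell)\setminus\cC\big)\leq C\eps h\ell^n.
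\end{equation}

Differentiating \eqref{ell} at a point $y$ gives
\[
2h\ell(y)|\nabla\ell(y)|\leq\frac{n-2}{L\ell(y)}\int_{|y-z|>L\ell(y)}\big(|y-z|/L\big)^{2-n}\rho(z)\,dz.
\]
The integral is at most $h\ell(y)^2$, so $|\nabla\ell|\leq1/16$. If $y\in\cC(x)$, the integral is also at most $CU(x)$. Hence $|\nabla\ell(y)|\leq C\eps(x)$.

For $y,z\in\cC(x)$ we have $|y-z|<\ell(y)/2$. Therefore
\[
p(y,z)=\frac1{h\ell(y)^n}=\frac{1+O(\eps)}{h\ell^n},\qquad|\nabla_yp(y,z)|\leq\frac{C\eps}{h\ell^{n+1}}.
\]
Now let $y\in\cC(x)$ and $z\notin\cC(x)$. The quantities $p(y,z)$, $p(z,y)$ and $\ell|\nabla_yp(y,z)|$ are at most $C/(h\ell^n)$, and they vanish unless $z\in B(x,2\ell)$. By \eqref{annulus}, we get $\mu(y)=1+O(\eps)$ and $\mu^*(x)=1+O(\eps)$. In the same way,
\[
\nabla b(y)=(1-\mu(y))\mathrm{Id}+\int(z-y)\otimes\nabla_yp(y,z)\rho(z)\,dz=O(\eps).
\]
For the last term in \eqref{g3}, we use this bound in the core and \eqref{annulus} outside it.
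\end{proof}

We shall estimate all errors by the three quantities
\[
\cW=\int\chi\rho U,\qquad\cD=\frac1h\int\chi\rho|v|^2,\qquad\cR=\frac D{h^2w^n}\int\chi\rho.
\]
The next lemma shows that the part of the pressure that exceeds the potential can be treated like a velocity. Set
\begin{gather*}
Q=P\one_{\{P\geq2u\}},\qquad\omega=|v|+\frac Q\ell,\\
V(x)^2=\omega(x)^2+\frac1h\int\frac{\omega(y)^2\rho(y)}{(\ell(x)+|x-y|)^n}\,dy,\qquad\cV=\frac1h\int\chi\rho V^2.
\end{gather*}
Then $P\leq2u+Q$ and $Q\leq\ell V$. By Cauchy-Schwarz,
\begin{equation}\label{CS}
\int\chi\rho\,\ell\sqrt\eps\,V\leq\sqrt{\cW\cV}.
\end{equation}

\begin{lemma}[Excess pressure]\label{hardy}
For $A_0$ and $R$ large, $\cV\leq C(\cD+\cR)$.
\end{lemma}

\begin{proof}
Let $Z=(P-u)_+^{1+a}$ with $a=\frac1{2(m-1)}$. Since $\sqrt\rho\leq P^a\leq2\sqrt\rho$, we have
\[
\sqrt\rho\,Q\leq CZ,\qquad|\nabla Z|\leq C\sqrt\rho\,|v|.
\]
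In $B_R$ we have $u\geq cR^{2-n}\geq2H^{m-1}$, by \eqref{small}. Thus $Z=0$ on $\{\rho\leq H\}$. By \eqref{g1}, the set $\{\rho>H\}$ occupies a volume at most $\ell^n/A_0$ in $B(x,\ell)$. So $Z$ vanishes on half of this ball, and Poincar\'e's inequality gives
\[
\int_{B(x,\ell)}\rho Q^2\leq C\ell^2\int_{B(x,\ell)}\rho|v|^2.
\]
Multiply by $\chi(x)\ell(x)^{-n-2}$ and integrate in $x$. Since $|\nabla\ell|\leq1/16$, we get $\int\chi\rho\omega^2\leq Ch\cD$. The same argument without $\chi$ gives $\int\rho\omega^2\leq CD$.

It remains to bound the double integral in $\cV$. For $|x-y|\leq w$ we use $\chi(x)\leq C\chi(y)$, together with
\[
\int\frac{\rho(x)\,dx}{(\ell(x)+|x-y|)^n}\leq C\int\frac{\rho(x)\,dx}{(\ell(y)+|x-y|)^n}\leq Ch,
\]
which follows from \eqref{ell}. This part is at most $C\cD$. The part $|x-y|>w$ is at most $C\cR$.
\end{proof}

A dot denotes the derivative along the flow in every space variable. For example,
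\[
\dot p=\partial_tp+v(x)\cdot\nabla_xp+v(y)\cdot\nabla_yp.
\]
The kernel in \eqref{ell} is Lipschitz, and $\rho$ is bounded. So $\ell$, $p$ and $b$ are $C^1$ in space and absolutely continuous in time. Their time derivatives are locally bounded by a multiple of $\sqrt{D(t)}\in L^2(0,T)$. This justifies the differentiations below, for almost every $t$.

\begin{lemma}[Motion of clusters]\label{motion}
We have
\[
\ell\int|\dot p(x,y)|\rho(y)\,dy\leq C\sqrt\eps\,V,\qquad|\dot b|\leq C\min\big\{V,\ h^{-\gamma}(\sqrt\eps\,V+h\eps\ell)\big\}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{ell} and using Cauchy-Schwarz, we find
\[
h\ell|\dot\ell|\leq C\int_{y\notin\cC}\frac{|v(x)-v(y)|}{|x-y|^{n-1}}\rho(y)\,dy\leq C\sqrt{hU}\,V=Ch\ell\sqrt\eps\,V.
\]
Also
\[
h\ell^{n+1}|\dot p|\leq C|\dot\ell|\one_{\{|x-y|\leq\ell\}}+C|v(x)-v(y)|\one_{\{\ell/2\leq|x-y|\leq\ell\}}.
\]
These two inequalities give the first bound. With $\hat v=\int p(x,y)v(y)\rho(y)dy$, it follows that
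\[
\dot b=\hat v+(1-\mu)v+\int\dot p\,(y-x)\rho(y)\,dy=\hat v+O(\sqrt\eps\,V),\qquad|\hat v|\leq CV.
\]

We now use that internal forces cancel. Let $\tilde\kappa(y)=\kappa(|x-y|/\ell)$ and $S=B(x,2\ell)\setminus B(x,\ell/2)$. Then
\[
h\ell^n\hat v=\int\rho^m\nabla\tilde\kappa+\iint\tilde\kappa(y)\nabla\Gamma(y-z)\rho(y)\rho(z)\,dy\,dz.
\]
The points $z\notin B(x,2\ell)$ contribute at most $Ch\ell^{n-1}U$. For $y,z\in B(x,2\ell)$ we antisymmetrize, and only pairs with a point in $S$ remain. Hence
\[
|\hat v|\leq\frac{CU}\ell+\frac C{h\ell^{n+1}}\int_S\rho(u+Q).
\]
On $S$, the core and the exterior of $B(x,3\ell)$ contribute at most $Ch\ell^2$ to $u$. The remaining mass contributes at most $C(\eps h)^{2/n}\ell^2$, by \eqref{annulus} and \eqref{pot}. Using \eqref{annulus} again, and Cauchy-Schwarz for $Q$, we obtain
\[
|\hat v|\leq C\sqrt\eps\,V+C\eps\ell\big(h+(\eps h)^{2/n}\big).
\]
If $\eps\leq h^{2\gamma}$, then $(\eps h)^{2/n}\leq h^{1-\gamma}$ by the choice of $\gamma$. If $\eps>h^{2\gamma}$, then $V\leq h^{-\gamma}\sqrt\eps\,V$. The second bound holds in both cases.
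\end{proof}

\subsection{The corrected moment}

We apply Lemma~\ref{steiner} with the present $g,H,w$, and set $\cG=\langle\cG_\xi\rangle$. Since $|z_\xi-x\cdot\xi|\leq w$,
\begin{equation}\label{Glow}
\cG_\xi\geq c\iint\frac{g'(x\cdot\xi)\,|z_\xi(X)-z_\xi(Y)|^2}{(|x-y|+|I_\xi(X)|+|I_\xi(Y)|)^n}\,dX\,dY .
\end{equation}

\begin{lemma}[Virial inequality at the barycenters]\label{virial}
For $A_0$ and $R$ large,
\begin{gather}
\cW\leq C\cG,\qquad\int|x|^{k+2}\rho\leq CR^n\cG+Cw^{k+2},\label{v1}\\
\int\rho\,v\cdot\nabla\phi(b)\leq-c\,\cG+C\cD+CH^{m-1}\int\chi\rho.\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: long segments are rare.} If $|J_\xi(X)|>r$, then one of the segments from $x$ to $x\pm r\xi/2$ lies in $\{\rho>H\}$. In polar coordinates this gives
\begin{equation}\label{rare}
\mathbb P(|J_\xi(X)|>r)\leq\frac C{Hr^n}\,\rho\big(B(x,r/2)\setminus B(x,r/4)\big).
\end{equation}
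Multiplying by $r^2$ and summing over $r=2^j\ell$, $j\geq0$, we obtain
\begin{equation}\label{long}
\big\langle|J_\xi(X)|^2\one_{\{|J_\xi(X)|>\ell\}}\big\rangle\leq CU(x)/H.
\end{equation}

\emph{Step 2: proof of \eqref{v1}.} Let $X,Y\in\Sigma$ with $r=|x-y|\geq\ell(x)/8$. Fix $\delta=\delta(n)$ with $\mathbb P(|\xi_1|<2\delta)\leq1/8$. With probability at least $3/4$,
\[
|(x-y)\cdot\xi|\geq2\delta r\quad\text{and}\quad|x\cdot\xi|\geq2\delta|x|.
\]
Both $\ell(x)$ and $\ell(y)$ are at most $9r$. By \eqref{rare} and \eqref{g1}, the probability that $|I_\xi(X)|$ or $|I_\xi(Y)|$ exceeds $\delta r$ is at most $C(n)\delta^{-n}/A_0$. We take $A_0$ so that this is at most $1/4$.

For half of the directions, we then have $|z_\xi(X)-z_\xi(Y)|\geq\delta r$, and the integrand in \eqref{Glow} is at least $c\chi(x)r^{2-n}$. This proves $\cW\leq C\cG$. The second bound in \eqref{v1} follows from \eqref{st2} and $|z_\xi-x\cdot\xi|\leq w$.

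\emph{Step 3: midpoints are close to barycenters.} We claim that
\begin{equation}\label{mid}
h\Big\langle\int g'(x\cdot\xi)\,|b(x)\cdot\xi-z_\xi(X)|^2dX\Big\rangle\leq C\cG.
\end{equation}
Where $|I_\xi(X)|>\ell$, the difference is at most $2|I_\xi(X)|$. By \eqref{long}, this region contributes at most $C\cW$.

Now let $|I_\xi(X)|\leq\ell$, and set $\Sigma'=\{Y\in\Sigma:I_\xi(Y)\subset B(x,\ell/2)\}$. A segment that meets $\cC$ and leaves $B(x,\ell/2)$ has length at most $\ell/4$ in $\cC$. It has length at least $3\ell/8$ in $B(x,\ell/2)\setminus\cC$. Therefore
\[
h\ell^n\geq|\Sigma'|\geq\rho(\cC)-\rho\big(B(x,\ell/2)\setminus\cC\big)\geq(1-C\eps)h\ell^n.
\]
So $\pi_x$ is the projection of $(h\ell^n)^{-1}\one_{\Sigma'}dY$, plus a positive measure of mass at most $C\eps$. Since $\Sigma'$ consists of whole segments, $\int_{\Sigma'}y\cdot\xi\,dY=\int_{\Sigma'}z_\xi(Y)\,dY$. It follows that
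\[
h|b(x)\cdot\xi-z_\xi(X)|^2\leq\frac2{\ell^n}\int_{\Sigma'}|z_\xi(Y)-z_\xi(X)|^2dY+CU(x).
\]
For $Y\in\Sigma'$, the denominator in \eqref{Glow} is at most $(3\ell)^n$. This proves \eqref{mid}.

\emph{Step 4: proof of \eqref{v2}.} The left side of \eqref{v2} equals $\langle\int g(b\cdot\xi)\,v\cdot\xi\,dX\rangle$. By \eqref{mid}, replacing $b\cdot\xi$ by $z_\xi$ changes it by at most $C\sqrt{\cG\cD}$. We then apply \eqref{st1}. By \eqref{long} and $P\leq C$, the mean of its last term is at most $C\cW/(Hw^2)\leq C\eta^2\cG$. Young's inequality concludes the proof.
\end{proof}

We correct the moment $\int\rho\phi$ by subtracting the Jensen defect of each cluster:
\[
\Phi=\int\rho(x)\Big(\phi(x)+\phi(b(x))-\int\phi\,d\pi_x\Big)dx.
\]

\begin{lemma}[Corrected moment]\label{Phi}
For $R$ large, $\Phi'\leq-c\,\cG+C(\cD+\cR)+CH^{m-1}\int\chi\rho$.
\end{lemma}

\begin{proof}
We differentiate using $\int f\,d\pi_x=f(x)+\int p(x,y)(f(y)-f(x))\rho(y)dy$. The terms that contain $\dot p$ add up to
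\[
-\iint\dot p(x,y)\big[\phi(y)-\phi(x)-\nabla\phi(b(x))\cdot(y-x)\big]\rho(x)\rho(y)\,dx\,dy.
\]
The bracket is $O(\chi\ell^2)$. By Lemma~\ref{motion} and \eqref{CS}, these terms are at most $C\sqrt{\cW\cV}$. The other terms are
\[
\int\rho\,v\cdot\nabla\phi-\int\rho(x)\int\big(\nabla\phi(y)-\nabla\phi(b(x))\big)\cdot v(y)\,d\pi_x(y)\,dx=\int\rho\,v\cdot\big(\nabla\phi(b)+\Xi\big),
\]
where, after exchanging $x$ and $y$,
\[
\Xi(x)=(\mu-\mu^*)\big(\nabla\phi(x)-\nabla\phi(b(x))\big)+\int p(y,x)\big(\nabla\phi(b(y))-\nabla\phi(b(x))\big)\rho(y)\,dy.
\]
By \eqref{g3}, $|\Xi|\leq C\chi\eps\ell$. Hence $\Phi'\leq\int\rho\,v\cdot\nabla\phi(b)+C\sqrt{\cW\cV}$. We conclude by Lemmas~\ref{hardy} and~\ref{virial}.
\end{proof}

\subsection{The weighted free energy}

To absorb $\cD$ we use
\[
\cE=\frac1h\int\theta\rho\Big(\frac Pm-\frac u2\Big),\qquad\theta=\chi(b).
\]
The weight $\theta$ is comparable to $\chi$. By \eqref{g2}, $|\nabla\theta|\leq C\eps(x)\chi(x)/w$ in $\cC(x)$.

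\begin{lemma}[Weighted energy inequality]\label{wE}
For $R$ large, $\cE'\leq-c\cD+C\eta(\cG+\cR)+C\sqrt{\cG\cR}$.
\end{lemma}

\begin{proof}
We test the equation with $\theta P$, using the chain rule of \cite{AL}, and symmetrize the interaction term. This gives
\begin{align*}
h\cE'+\int\theta\rho|v|^2={}&\int\rho^mv\cdot\nabla\theta+\int\rho\Big(\frac Pm-\frac u2\Big)\dot\theta\\
&+\frac12\iint(\theta(x)-\theta(y))\nabla\Gamma(x-y)\cdot v(x)\rho(x)\rho(y)\,dx\,dy.
\end{align*}
In the last term we split the $y$ integral into the core, the rest of $B(x,w)$, and the exterior of $B(x,w)$. We find
\[
\int\frac{|\theta(x)-\theta(y)|}{|x-y|^{n-1}}\rho(y)\,dy\leq\frac{C\chi}w(\eps u+U)+C\int_{|x-y|>w}\frac{\chi(y)\rho(y)}{|x-y|^{n-1}}\,dy.
\]
By \eqref{g1}, $U\leq C\eps u$. Since $|\dot\theta|\leq C\chi|\dot b|/w$, we arrive at
\[
\cE'+c\cD\leq\frac C{hw}\int\chi\rho(u+Q)(\eps V+|\dot b|)+\frac Ch\iint_{|x-y|>w}\frac{\chi(y)|v(x)|}{|x-y|^{n-1}}\rho(x)\rho(y)\,dx\,dy.
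\]
By Cauchy-Schwarz, the last term is at most $C\sqrt{\cW\cR}$. For the term with $Q$, we use $Q\leq\ell V\leq C\eta wV$ and $|\dot b|\leq CV$. It is at most $C\eta\cV$. For the term with $u$, we use $u\leq Ch^{1/n}\ell$ and the second bound on $\dot b$ in Lemma~\ref{motion}. It is at most
\[
\frac{Ch^{1/n-\gamma}}{hw}\int\chi\rho\big(\ell\sqrt\eps\,V+U\big)\leq C\eta\big(\sqrt{\cW\cV}+\cW\big).
\]
The claim follows from Lemma~\ref{hardy}, the bound $\cW\leq C\cG$, and the smallness of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
Set $\cL=\Phi+A\cE+w^{k+2}$. First choose $A$ so large that the dissipation in Lemma~\ref{wE} absorbs the term $C\cD$ in Lemma~\ref{Phi}. Then take $R$ so large that $A\eta$ is small. We obtain
\[
\cL'\leq-c\,\cG+C\cR+CH^{m-1}\int\chi\rho.
\]
By Lemma~\ref{bounds} and \eqref{small},
\[
\Big|\Phi-\int\rho\phi\Big|+A|\cE|\leq C(h^{-2/n}+h^{-1})\int\chi\rho\leq C\eta^2w^2\int\chi\rho.
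\]
So $\cL$ is comparable to $w^{k+2}+\int|x|^{k+2}\rho$. In particular $\int\chi\rho\leq C\cL/w^2$. Since $h^2w^{n+2}\geq1$, this gives $\cR\leq CD\cL$.

Finally, for any $\delta>0$, Young's inequality, \eqref{small} and \eqref{v1} give
\[
H^{m-1}\int\chi\rho\leq R^{-n}\Big(\delta\int|x|^{k+2}\rho+C_\delta w^{k+2}\Big)\leq C\delta\cG+C_\delta w^{k+2}.
\]
With $\delta$ small, we get $\cL'\leq CD\cL+Cw^{k+2}$. We have $\int_0^\infty D\,dt\leq C$, and $\cL(0)\leq Cw^{k+2}$ once $w\geq R_0$. Gronwall's lemma completes the proof.
\end{proof}

\section{Confinement and exponential relaxation}

We now prove Theorem~\ref{main}. Let $\varrho(t)$ be the smallest radius with $\supp\rho(t)\subset B_{\varrho(t)}$. Set
\[
\cF(t)=F(\rho(t))-F(\bar\rho),\qquad d(t)=\sup_{t'\geq t}\|\rho(t')-\bar\rho\|_1.
\]
In Steps 1--3 the constants may also depend on $R_0$.

\medskip\noindent\emph{Step 1: the support grows more slowly than any power.} We claim that for every $\beta>0$,
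\begin{equation}\label{subpoly}
\sup_{t\leq T}\varrho(t)\leq C_\beta T^\beta\qquad\text{for all }T\geq1.
\end{equation}
Let $R$ be the left side, which is finite. Suppose that $R>C_\beta T^\beta$, with $C_\beta$ large. Choose $k$ with $(1-\vartheta)(k+2)\geq n^2+(2n+1)/\beta$. By Proposition~\ref{moments},
\[
\sup_{t\leq T}\int_{|x|>R/4}\rho\leq C_kTR^{-(1-\vartheta)(k+2)}\leq C_kT^{-2n}R^{-n^2}.
\]
In particular, $B_{R/4}$ contains at least half of the mass. With \eqref{pot}, this gives
\[
\partial_ru\leq-cR^{1-n}+C_kR^{-n}\leq0\qquad\text{for }R/2\leq|x|\leq R/2+1.
\]
Lemma~\ref{DG}, with $r\equiv R/2$ and $\delta=1$, yields $R\leq R/2+1$. This is a contradiction.

\medskip\noindent\emph{Step 2: stretched exponential decay.} Fix $\beta=1/(2n^2+6n)$. By Lemma~\ref{bounds}, Theorem~\ref{thPL} applies to $\rho(t)$ for almost every $t$. With \eqref{subpoly} it gives $\cF'\leq-ct^{-1/2}\cF$ for $t\geq1$. Its second inequality then yields
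\[
d(t)\leq Ce^{-c\sqrt t}.
\]

\medskip\noindent\emph{Step 3: the support retreats.} Let $t_1$ be large and set $R=C_\beta(t_1+1)^\beta+R_*+1$. With $\nu=cR^{1-n}\leq1$, we have
\[
\partial_r\bar u=-\frac M{n\alpha_n|x|^{n-1}}\leq-2\nu\qquad\text{for }R_m\leq|x|\leq R+1.
\]
The number $\nu$ is only polynomially small in $t_1$. By Step 2, we can therefore fix $t_1$ such that for all $t\geq t_1$,
\[
\|\nabla u(t)-\nabla\bar u\|_\infty\leq Cd(t)^{1/n}\leq\nu,\qquad\delta(t):=(d(t)/c_0)^{1/(6n)}\leq\nu/2.
\]
Let $y(t)=(\varrho(t)-R_m)_+$. If $t\geq t_1$ and $\varrho(t)\leq R$, we apply Lemma~\ref{DG} on $[t,t+1]$ with
\[
r(t')=R_m+\max(y(t),\nu)-\nu(t'-t).
\]
It gives
\begin{equation}\label{retreat}
y(t+1)\leq(y(t)-\nu)_++\delta(t).
\end{equation}
In particular $\varrho(t+1)\leq R$. Since $\varrho\leq R$ on $[0,t_1+1]$, induction shows that $\varrho\leq R$ for all times, and that \eqref{retreat} holds for all $t\geq t_1$. It follows that $y(t)\leq\nu$ for $t\geq t_2:=t_1+2+2R/\nu$.

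\medskip\noindent\emph{Step 4: exponential decay.} For $t\geq t_2$ the support lies in $B_{R_*+1}$. Theorem~\ref{thPL} now gives $\cF'\leq-\lambda_0\cF$, with $\lambda_0=\lambda_0(n,M,K)$. So $\cF(t)$, $d(t)$ and $\delta(t)$ decay exponentially, at rates independent of $R_0$ and $m$. By \eqref{retreat}, $y(t+1)\leq\delta(t)$ for $t\geq t_2$.

Conversely, Lemma~\ref{stat} gives $\bar\rho\geq c\bar P\geq c(R_m-|x|)_+$. Suppose that $B(x,r)$ misses $\supp\rho(t)$, where $x\in B_{R_m}$ and $r\leq R_m$. Then $d(t)\geq\bar\rho(B(x,r))\geq cr^{n+1}$. This proves \eqref{main1}.

Finally, $\nabla\rho^m-\nabla\bar\rho^m=\rho\nabla u-\bar\rho\nabla\bar u-\rho v$. The square of its $L^2$ norm is at most $C(d^{2/n}+D)$, and $\int_t^\infty D\leq\cF(t)$. This proves \eqref{main2}. \qed

\section{Large time behavior of the incompressible limit}

We prove Theorem~\ref{thHS}. The values of $\lambda$ and $C_0$ may change from line to line.

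\medskip\noindent\emph{Step 1: passage to the limit.} Let $\zeta_{1/m}$ be an even mollifier at scale $1/m$, and set
\[
\rho_{m,0}(x)=\tau_m^n\,(\zeta_{1/m}*\rho_{\infty,0})(\tau_mx),\qquad\tau_m=1-m^{-1/2}.
\]
These data satisfy \eqref{data} with $K=1$ and a common support. They converge to $\rho_{\infty,0}$ in $L^1$. Since $\rho_{m,0}\leq\tau_m^n$, the pressure $P_{m,0}$ tends to zero in $C^2$ faster than any power of $m$. So all the assumptions of \cite[Theorems 2.1--2.4]{HLP} hold.

By those theorems, $(\rho_m,P_m)$ converges weakly in $L^2(\R^n\times(0,T))$ to the unique weak solution $(\rho,P)$ of Eq.~\eqref{hs}. Moreover $P\in L^2(0,T;H^1)$ and
\begin{equation}\label{semi}
\Delta P+\rho\geq0.
\end{equation}
The density $\rho$ is weakly continuous in time, and $P\leq C$ by Lemma~\ref{bounds}.

By Lemma~\ref{stat}, $c(R_m^2-|x|^2)_+\leq P_{m,s}\leq C$. Hence $R_m\to R_\infty$, and $\rho_{m,s}\to\bar\rho:=\one_{B_{R_\infty}}$ in $L^1$. The corresponding pressure is $\bar P=(R_\infty^2-|x|^2)_+/(2n)$. Theorem~\ref{main} passes to the limit and gives
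\begin{equation}\label{hs1}
\supp\rho(t)\subset B_{R_\infty+C_0e^{-\lambda t}},\qquad\|\rho(t)-\bar\rho\|_1\leq C_0e^{-\lambda t}.
\end{equation}

\medskip\noindent\emph{Step 2: saturation.} Fix a large time $t$. Set $\psi=\Gamma*(\rho-\bar\rho)$ and $a=C_0e^{-\lambda t/n}$. As in \eqref{ut},
\[
\partial_t\psi=\bar P-P-\nabla\Gamma*(\rho\nabla u-\bar\rho\nabla\bar u).
\]
So $\psi$ is Lipschitz in $(x,t)$. By \eqref{hs1} and \eqref{pot}, on $[t-1,t]$ we have
\begin{equation}\label{psi}
|\psi|\leq a,\qquad|\partial_t\psi+\nabla u\cdot\nabla\psi-\bar P+P|\leq a.
\end{equation}

Let $C_1$ bound $|\nabla u|$, and let $\tau>0$ be small. The field $\nabla u$ is bounded, has bounded divergence, and lies in $L^\infty_tW^{1,2}_{\rm loc}$. Let $z\geq0$ be the bounded solution \cite{DL} of the backward problem
\[
\partial_tz+\nabla\cdot(z\nabla u)=0\quad\text{on }[t-\tau,t],\qquad z(t)=(1-\rho(t))\one_{B_{R_\infty-(C_1+1)\tau}}.
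\]
Its mass $M_z$ is constant. Its support stays in $B_{R_\infty-\tau}$, where $\bar P\geq c\tau$.

By \eqref{semi}, the function $f=1-\rho-z$ satisfies
\[
\partial_tf+\nabla\cdot(f\nabla u)=-\Delta P-\rho\leq0.
\]
By renormalization \cite{DL}, the integral of the negative part of $f$ is nondecreasing in time. It vanishes at time $t$, so $z\leq1-\rho$ on $[t-\tau,t]$. Hence $zP=0$. Testing the equation for $z$ with $\psi$ and using \eqref{psi}, we get
\[
2aM_z\geq\Big[\int z\psi\Big]_{t-\tau}^{t}\geq\tau(c\tau-a)M_z.
\]
For $\tau=C\sqrt a$ with $C$ large, this forces $M_z=0$. Thus $\rho(t)=1$ in $B_{R_\infty-C\sqrt a}$.

\medskip\noindent\emph{Step 3: the pressure.} Let $\delta=C_0e^{-\lambda t}$. By \eqref{semi} and \eqref{hs1}, we have $-\Delta P\leq1$, and $P=0$ outside $B_{R_\infty+\delta}$. By Step 2 and Eq.~\eqref{hs}, we have $-\Delta P=1$ in the interior of $B_{R_\infty-\delta}$. For almost every large $t$, the maximum principle gives
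\[
\frac{((R_\infty-\delta)^2-|x|^2)_+}{2n}\leq P\leq\frac{((R_\infty+\delta)^2-|x|^2)_+}{2n}.
\]
Enlarging $C_0$ covers the remaining times. \qed

\section{Conclusion, extensions and perspectives}

For $m\geq2n-4$ and in the incompressible limit, every compactly supported solution remains confined and relaxes exponentially, together with its support. The proof needs no regularity of the free boundary.

The range $2-2/n<m<2n-4$ is not covered. In three dimensions this is $4/3<m<2$. For $m\geq2$, the only obstacle is the energy carried by moving clusters in Lemma~\ref{wE}. Steps 2--4 of Section 6 apply to any solution with $m\geq2$ that satisfies \eqref{subpoly}. For $m<2$, the convexity used in Lemma~\ref{radial} is also lost.

We have not optimized the rate $\lambda$ or the power of $R$ in Theorem~\ref{thPL}. We expect the optimal rate to be given by the spectral gap studied in \cite{Deng1}.

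\appendix
\section{Appendix: functional inequalities}

Splitting the integral at the radius $(\|f\|_1/\|f\|_\infty)^{1/n}$ gives
\begin{equation}\label{pot}
\int|x-y|^{j-n}|f(y)|\,dy\leq C(n)\|f\|_\infty^{1-j/n}\|f\|_1^{j/n},\qquad j=1,2.
\end{equation}
We also use three rearrangement inequalities for compactly supported $f\geq0$; see \cite{LL}. If $G$ is radially nonincreasing, then
\[
\int Gf\leq\int Gf^*\quad\text{(Hardy-Littlewood)},\qquad\int f\,G*f\leq\int f^*\,G*f^*\quad\text{(Riesz)}.
\]
If $f\in H^1(\R^n)$, then $\|\nabla f^*\|_2\leq\|\nabla f\|_2$ (P\'olya-Szeg\H{o}).

\end{document}
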